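\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathsf{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\set}[1]{\{#1\}}

\title[Relational lattices and the word problem]{Embeddability into
  relational lattices\\ and the word problem for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Database tables form a lattice under natural join and inner union.
Santocanale proved that no algorithm decides whether a finite
subdirectly irreducible atomistic lattice embeds into such a
relational lattice. His proof passes through generalized ultrametric
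spaces and rests on the Hirsch--Hodkinson theorem on the
representability of relation algebras.

We give a short proof that needs neither. Its only external input is a
finitely presented group with unsolvable word problem. The known
consequences for the quasiequational theory of relational lattices
follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Relational lattices were put forward by Spight and Tropashko \cite{ST}
as an algebraic setting for database queries. Their elements are
tables, their meet is the natural join, and their join is the inner
union. Litak, Mikul\'as, and Hidders \cite{LMH} showed that their
quasiequational theory is undecidable once a constant is added to the
signature. Santocanale \cite{San} removed the constant by proving that
\emph{embeddability of a finite subdirectly irreducible atomistic
  lattice into a relational lattice is undecidable}. He later showed
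that the equational theory is decidable \cite{SanEq}.

The known proof of the embeddability theorem is a chain of three
reductions. Hirsch and Hodkinson \cite{HH} reduce a tiling problem to
the representability of finite relation algebras, by means of a game
on networks. Hirsch, Hodkinson, and Kurucz \cite{HHK} reduce
representability to the problem of covering a finite frame by a
product of three sets. Santocanale reduces the covering problem to
embeddability. This last step uses minimal join-covers, a result from
\cite{SanDual} on the variety generated by the relational lattices, a
passage to bound-preserving embeddings, and a structure theorem for
generalized ultrametric spaces.

We replace the whole chain by two elementary arguments. The first
reads a cover directly off an arbitrary lattice embedding; the product
structure comes from a single meet in the embedded lattice. The second
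derives the undecidability of the covering problem from the word
problem. We enlarge a group to a homogeneous edge-labelled graph in
which every new vertex has only finitely many neighbours in the group.
Translating these finite sets then supplies the vertices that a cover
requires.

Several ingredients are borrowed. The lattice of a frame, the
statement of Theorem~\ref{thm:reduction}, and the proof of its easy
half are from \cite{San}. Frames made of triples occur in \cite{HHK}.
Our labels $*$ and $\circ$ play the parts of the green and white atoms
of \cite{HH}: one vertex singles out a region in which the default
label is forbidden. The homogeneous graph is a Fra\"{\i}ss\'e limit
\cite{Fra}. Hirsch and Jackson \cite{HJ}, building on Evans \cite{Ev},
used groups in a different way to prove that representability is
undecidable in signatures without converse; see also \cite{HJS}.

\smallskip

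Sections~\ref{sec:frames} and~\ref{sec:rel} fix the definitions, and
Section~\ref{sec:overview} states the results.
Sections~\ref{sec:lattice} and~\ref{sec:converse} relate embeddings to
covers. Sections~\ref{sec:sound} and~\ref{sec:complete} relate covers
to the word problem.

\section{Frames, lattices, and groups}
\label{sec:frames}

\subsection*{Frames}
For triples $s,t$ and $i\in\set{1,2,3}$, write $s\sim_i t$ if $s$ and
$t$ have the same $i$-th entry. A \emph{frame} is, in this paper, a
finite set $F$ of triples of symbols, called \emph{labels}, which is
\begin{itemize}
\item \emph{connected}: any two elements of $F$ are linked by a chain
  of $\sim_1$-, $\sim_2$- and $\sim_3$-steps within $F$;
\item \emph{full}: for each $i$ there are distinct $s,t\in F$ with
  $s\sim_i t$.
\end{itemize}
An \emph{$i$-line} of a product $X_1\times X_2\times X_3$ of non-empty
sets is obtained by letting the $i$-th coordinate vary while the other
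two stay fixed. A \emph{cover} of $F$ is a map
$\psi:X_1\times X_2\times X_3\to F$ that sends every $i$-line onto a
$\sim_i$-class of $F$, for each $i$. By connectedness, a cover is
surjective. In the language of \cite{HHK,San}, it is a $p$-morphism
from a universal $\mathbf{S5}^3$-product frame.

The $i$-th entry of a cover does not depend on the $i$-th coordinate.
Renaming $X_1,X_2,X_3$ as $Z,X,Y$, we may therefore write
\[
  \psi(z,x,y)=([x,y],[y,z],[x,z]).
\]
We call this triple the \emph{type} of the triangle $xyz$. Thus a
cover of $F$ is the same thing as a labelling of the edges of a
complete tripartite graph, with non-empty parts $X,Y,Z$, such that all
types lie in $F$ and
\begin{itemize}
\item[(E)] if $t\in F$ agrees with the type of a triangle on one side,
  then the opposite vertex can be replaced so as to give a triangle of
  type $t$.
\end{itemize}

\subsection*{Lattices}
Lattice morphisms preserve $\wedge$ and $\vee$; they need not preserve
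bounds. A finite lattice is \emph{atomistic} if each element is a join
of atoms. It is \emph{subdirectly irreducible} if it has two distinct
elements that are identified by every congruence other than equality.

\subsection*{Groups}
By the Novikov--Boone theorem \cite{Nov,Boo}, there is a finitely
presented group $G$ for which no algorithm decides whether a given
word represents the identity. We fix such a $G$; it is necessarily
infinite. We present it as a monoid, with a finite alphabet $\Sigma$
closed under formal inverses and finitely many relations $r=1$. The
words $r$, which include $aa^{-1}$ for each $a\in\Sigma$, are the
\emph{relators}. The words equal to $1$ in $G$ form a recursively
enumerable set, so the remaining words do not.

\section{The relational lattices}
\label{sec:rel}

Let $A$ be a set of attributes and $D$ a set of values. A \emph{table}
consists of a header $H\subseteq A$ and a set of rows
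$E\subseteq D^H$. The \emph{relational lattice} $\R(D,A)$ is the set
of tables, where $(H,E)\leq(H',E')$ means that $H'\subseteq H$ and
every row of $E$ restricts to a row of $E'$. If $D$ is empty, this is
a Boolean lattice with a new top element, and so it is distributive.
None of the lattices that we try to embed will be distributive, so we
assume $D\neq\emptyset$.

We use the description of $\R(D,A)$ from \cite[Lemma~2.1]{LMH}. For
$\alpha\subseteq A$ and $f,g\in D^A$, write $f\approx_\alpha g$ if $f$
and $g$ agree outside $\alpha$. Call $T\subseteq D^A$
\emph{$\alpha$-closed} if it is a union of $\approx_\alpha$-classes.
The map
$(H,E)\mapsto(A\setminus H,\set{f\in D^A\mid f|_H\in E})$ identifies
$\R(D,A)$ with the set of pairs $(\alpha,T)$ in which $T$ is
$\alpha$-closed, ordered by componentwise inclusion. Hence meets are
componentwise intersections, and
\begin{equation}
  \label{eq:join}
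  (\alpha,T)\vee(\alpha',T')=
  \bigl(\alpha\cup\alpha',\
  \set{f\mid f\approx_{\alpha\cup\alpha'}g
    \text{ for some } g\in T\cup T'}\bigr).
\end{equation}

\section{Statement of the results}
\label{sec:overview}

In Section~\ref{sec:lattice} we compute, from any frame $F$, a finite
subdirectly irreducible atomistic lattice $\LL(F)$. The two halves of
our proof are the following statements.

\begin{theorem}
  \label{thm:reduction}
  A frame $F$ has a cover if and only if $\LL(F)$ embeds into a
  relational lattice.
\end{theorem}

\begin{theorem}
  \label{thm:frames}
  The set of frames that have a cover is not recursively enumerable.
\end{theorem}

Theorem~\ref{thm:reduction} consists of
Propositions~\ref{prop:direct} and~\ref{prop:converse}, and
Theorem~\ref{thm:frames} is proved at the end of
Section~\ref{sec:complete}. Together they give the main theorem.

\begin{theorem}[Santocanale \cite{San}]
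  \label{thm:main}
  No algorithm decides, given a finite subdirectly irreducible
  atomistic lattice, whether it embeds into a relational lattice.
  Indeed, those that do embed cannot be recursively enumerated.
\end{theorem}

We also recover the three consequences drawn in \cite{San}.

\begin{corollary}
  In the signature $(\wedge,\vee)$, the set of quasiequations valid in
  all relational lattices is undecidable and is not finitely based. It
  is strictly smaller than the set of those valid in all finite
  relational lattices.
\end{corollary}
\begin{proof}
  Let $L$ be a finite subdirectly irreducible atomistic lattice, and
  find $b\neq c$ identified by all its congruences other than
  equality. As in \cite{San}, take a variable $x_l$ for each $l\in L$,
  and let $\phi_L$ say that the meet and join tables of $L$ imply
  $x_b=x_c$. A lattice fails $\phi_L$ exactly when $L$ embeds into it.
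  This gives undecidability.

  Since $L$ fails $\phi_L$, it embeds into a relational lattice if and
  only if it satisfies all the quasiequations valid in relational
  lattices. A finite base would make this condition decidable.

  Finally, the lattices $L$ that embed into a finite relational
  lattice can be recursively enumerated. So some $L$ embeds into a
  relational lattice but into no finite one, and $\phi_L$ separates
  the two theories.
\end{proof}

\section{The lattice of a frame}
\label{sec:lattice}

\begin{definition}
  For a frame $F$, let $\LL(F)$ be the set of pairs $(\alpha,S)$ such
  that $\alpha\subseteq\set{1,2,3}$, $S\subseteq F$, and $S$ is a
  union of $\sim_i$-classes for each $i\in\alpha$. It is ordered by
  componentwise inclusion.
\end{definition}

Meets in $\LL(F)$ are componentwise intersections. To compute a join,
take the componentwise union $(\alpha,S)$ and saturate $S$ under the
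relations $\sim_i$, $i\in\alpha$, until it no longer grows. Put
$a_i=(\set{i},\emptyset)$ and identify $t\in F$ with
$(\emptyset,\set{t})$. These elements are atoms and every element is a
join of some of them, so $\LL(F)$ is atomistic. For $s,t\in F$ we have
\begin{equation}
  \label{eq:sim}
  s\leq a_i\vee t\iff s\sim_i t.
\end{equation}

\begin{lemma}
  \label{lem:si}
  The lattice $\LL(F)$ is not distributive. Each of its congruences
  other than equality identifies every $t\in F$ with $\bot$. In
  particular, it is subdirectly irreducible.
\end{lemma}
\begin{proof}
  If $s\sim_i t$ and $s\neq t$, then
  \[
    s\wedge(a_i\vee t)=s,\qquad s\wedge a_i=s\wedge t=\bot.
  \]
  This violates distributivity. It also shows that a congruence which
  identifies $a_i$ or $t$ with $\bot$ identifies $s$ with $\bot$.

  Now suppose that a congruence $\equiv$ identifies two elements
  $l<l'$. For an atom $p$ below $l'$ but not below $l$, we get
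  $p=p\wedge l'\equiv p\wedge l=\bot$. By fullness some element of $F$
  is congruent to $\bot$, and by connectedness all of them are.
\end{proof}

\begin{proposition}
  \label{prop:direct}
  If $F$ has a cover, then $\LL(F)$ embeds into a relational lattice.
\end{proposition}
\begin{proof}
  Take a set $D$ with a surjection onto each $X_i$. Composing with
  these surjections gives a cover $\psi:D^3\to F$. For $S\subseteq F$,
  the preimage of the $\sim_i$-saturation of $S$ is the union of the
  $i$-lines that meet $\psi^{-1}(S)$. Moreover, a subset of $D^3$ is
  $\alpha$-closed exactly when it is a union of $i$-lines for each
  $i\in\alpha$. Hence $(\alpha,S)\mapsto(\alpha,\psi^{-1}(S))$ maps
  $\LL(F)$ into $\R(D,\set{1,2,3})$ and preserves joins. It clearly
  preserves meets, and it is injective because $\psi$ is surjective.
\end{proof}

\section{From lattice embeddings to covers}
\label{sec:converse}

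\begin{proposition}
  \label{prop:converse}
  If $\LL(F)$ embeds into a relational lattice, then $F$ has a cover.
\end{proposition}
\begin{proof}
  Let $l\mapsto(\alpha(l),T(l))$ be an embedding into $\R(D,A)$. The
  map $T$ sends meets to intersections. The map $\alpha$ is a lattice
  morphism into the power set of $A$, which is distributive. By
  Lemma~\ref{lem:si} it is not injective, and so
  $\alpha(t)=\alpha(\bot)$ for every $t\in F$. It follows that
  $T(t)\neq T(\bot)$.

  Put $m=(\emptyset,F)$, the join of all $t\in F$. Each $T(t)$ is
  $\alpha(\bot)$-closed, so \eqref{eq:join} gives
  $T(m)=\bigcup_{t\in F}T(t)$. As distinct atoms meet in $\bot$, the
  non-empty sets $T(t)\setminus T(\bot)$ partition
  $V=T(m)\setminus T(\bot)$. For $f\in V$, let $\psi(f)$ be the unique
  $t\in F$ with $f\in T(t)$. Observe that
  \begin{equation}
    \label{eq:avoid}
    \text{if $f\in V$ and $g\approx_{\alpha(a_i)}f$, then
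      $g\notin T(a_i)$, and so $g\notin T(\bot)$.}
  \end{equation}
  Otherwise $f$ would lie in $T(a_i)\cap T(m)=T(\bot)$.

  The three sets $A_i=\alpha(a_i)\setminus\alpha(\bot)$ are pairwise
  disjoint. Fix $f_0\in V$ and put
  \[
    U=\set{f\in V\mid f\approx_{A_1\cup A_2\cup A_3}f_0},
    \qquad X_i=\set{f|_{A_i}\mid f\in U}.
  \]
  We show that the restriction of $\psi$ to $U$ is a cover.

  \smallskip\noindent
  \emph{The set $U$ is a product.} Let $f,g\in U$ and
  $\set{i,j,k}=\set{1,2,3}$. Let $e\in D^A$ agree with $g$ on $A_i$
  and with $f$ elsewhere. Then $e\approx_{A_i}f$ and
  $e\approx_{A_j\cup A_k}g$, so
  \[
    e\in T(a_i\vee m)\cap T(a_j\vee a_k\vee m)=T(m),
  \]
  because $(\set{i},F)\wedge(\set{j,k},F)=m$. By \eqref{eq:avoid},
  $e\notin T(\bot)$, and hence $e\in U$. Thus restriction to
  $A_1,A_2,A_3$ identifies $U$ with all of $X_1\times X_2\times X_3$.
  The $i$-lines are the $\approx_{A_i}$-classes of $U$.

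  \smallskip\noindent
  \emph{Lines are mapped into classes.} Let $f,g\in U$ with
  $f\approx_{A_i}g$, and put $s=\psi(f)$ and $t=\psi(g)$. Then $f$
  lies in $T(s)\cap T(a_i\vee t)$ but not in $T(\bot)$. So the atom
  $s$ is below $a_i\vee t$, and $s\sim_i t$ by \eqref{eq:sim}.

  \smallskip\noindent
  \emph{Lines are mapped onto classes.} Let $f\in U$ and
  $\psi(f)\sim_i t$. Then $f\in T(a_i\vee t)$ by \eqref{eq:sim}. Since
  $\alpha(a_i\vee t)=\alpha(a_i)$, formula \eqref{eq:join} gives
  $g\in T(a_i)\cup T(t)$ with $g\approx_{\alpha(a_i)}f$. By
  \eqref{eq:avoid}, $g\in T(t)\setminus T(\bot)$. This set is
  $\alpha(\bot)$-closed, so we may change $g$ to agree with $f$ on
  $\alpha(\bot)$. Then $g\approx_{A_i}f$, $g\in U$, and $\psi(g)=t$.
\end{proof}

\section{From covers to non-trivial words}
\label{sec:sound}

In this section and the next, $w$ is a word over $\Sigma$. Let $n$ be
the greatest length among $w$ and the relators, and let $W$ be the
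finite set of words of length at most $n$. The empty word is denoted
by $\varepsilon$.

In the following definition, the label $1$ stands for equality, the
label $\circ$ for a missing edge, and the label $*$ marks a region in
which no edge is missing.

\begin{definition}
  A \emph{certificate} for $w$ consists of a frame $F$, two labels $*$
  and $\circ$, and a label $\bar u$ for each $u\in W$, such that,
  writing $1$ for $\bar\varepsilon$:
  \begin{itemize}
  \item[(C1)] $\bar r=1$ for each relator $r$, and $\bar w\neq1$;
  \item[(C2)] $F$ contains $(\bar u,1,\bar u)$ and $(*,*,\bar u)$ for
    each $u\in W$, but not $(*,*,\circ)$;
  \item[(C3)] if $(1,p,q)\in F$ or $(p,1,q)\in F$, then $p=q$;
  \item[(C4)] if $uv\in W$ and $(\bar u,p,q)\in F$ with
    $p,q\neq\circ$, then $p=\bar v\iff q=\overline{uv}$.
  \end{itemize}
\end{definition}

\begin{proposition}
  \label{prop:sound}
  If $w$ has a certificate whose frame has a cover, then $w\neq1$ in
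  $G$.
\end{proposition}
\begin{proof}
  View the cover as a labelled tripartite graph on $X,Y,Z$. Choose
  $y_0\in Y$ lying on a triangle of type $(*,*,1)$, and consider the
  non-empty sets
  \[
    X_0=\set{x\in X\mid[x,y_0]=*},\qquad
    Z_0=\set{z\in Z\mid[y_0,z]=*}.
  \]
  By (C2), no edge between $X_0$ and $Z_0$ has label $\circ$. By (C2)
  and (E), every vertex of either set is joined to the other set by an
  edge of label $\bar u$, for each $u\in W$. Define a binary relation
  $\rho_u$ on $X_0$ by
  \[
    x\mathrel{\rho_u}x'\iff
    [x,z]=\bar u\text{ and }[x',z]=1\text{ for some }z\in Z_0.
  \]
  Every $x\in X_0$ then has a $\rho_u$-successor. The relation
  $\rho_\varepsilon$ is reflexive. By (C1), $\rho_w$ is irreflexive
  and $\rho_r=\rho_\varepsilon$ for each relator $r$. We claim that,
  composing from left to right,
  \begin{equation}
    \label{eq:comp}
    \rho_u\rho_v=\rho_{uv}\qquad\text{whenever }uv\in W.
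  \end{equation}

  Suppose that $x\mathrel{\rho_u}x'$ is witnessed by $z$, and let
  $z'\in Z_0$. By (C2) and (E), there is $y\in Y$ with $[x,y]=\bar u$
  and $[y,z]=1$. Applying (C3) to the triangle $x'yz$ gives
  $[x',y]=1$, and applying it to $x'yz'$ then gives $[y,z']=[x',z']$.
  So $xyz'$ has type $(\bar u,[x',z'],[x,z'])$, and (C4) yields
  \[
    [x',z']=\bar v\iff[x,z']=\overline{uv}.
  \]
  As $z'$ was arbitrary, the $\rho_v$-successors of $x'$ are exactly
  the $\rho_{uv}$-successors of $x$. Since every $x$ has some
  $\rho_u$-successor $x'$, this proves \eqref{eq:comp}.

  By \eqref{eq:comp}, the relations $\rho_a$, $a\in\Sigma$, generate a
  monoid with identity $\rho_\varepsilon$, and the monoid morphism
  defined on $\Sigma^*$ by $a\mapsto\rho_a$ sends each $u\in W$ to
  $\rho_u$. It sends the relators to the identity, so it factors
  through $G$. It does not send $w$ to the identity.
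\end{proof}

\section{From non-trivial words to covers}
\label{sec:complete}

Let now $\bar u$ be the value in $G$ of the word $u$. The finite set
$P=\set{\bar u\mid u\in W}$ contains $1$ and is closed under inverses.
Put $\Lambda=P\sqcup\set{\infty,\circ}$, and label the pairs of
elements of $G$ by
\[
  \lambda(g,h)=
  \begin{cases}
    g^{-1}h&\text{if }g^{-1}h\in P,\\
    \infty&\text{otherwise.}
  \end{cases}
\]
Left translations preserve these labels. Three copies of $G$ need not
satisfy (E), since two pairs labelled $\infty$ may lie on different
types of triangles. We therefore enlarge $G$ until pairs with the same
label look alike.

Given a set $N$ and a map $\lambda:N\times N\to\Lambda$, call $x$ and
$y$ \emph{adjacent}, or \emph{neighbours}, if $\lambda(x,y)\neq\circ$.
We call $N$ a \emph{network} if adjacency is reflexive and symmetric,
and every set of at most three pairwise adjacent vertices has a
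label-preserving injection into $G$. In a network, $\lambda(x,y)=1$ if
and only if $x=y$, and $\lambda(x,y)$ determines $\lambda(y,x)$.

\begin{lemma}
  \label{lem:network}
  The network $G$ extends to a network $M$ with these properties.
  \begin{itemize}
  \item[(a)] Each vertex of $M\setminus G$ has finitely many
    neighbours in $G$.
  \item[(b)] Let $S\subseteq M$ be finite and let $S\sqcup\set{v}$ be
    a network extending $S$. Then some vertex of $M\setminus G$ has
    the same labels to $S$ as $v$ has, and has no neighbour in
    $G\setminus S$.
  \item[(c)] The group $\Aut(M)$ of label-preserving permutations is
    transitive on the ordered pairs with any given label.
  \end{itemize}
\end{lemma}
\begin{proof}
  Start from $M_0=G$. To form $M_{k+1}$, add to $M_k$ a new vertex $v$
  for each finite $S\subseteq M_k$ and each of the finitely many ways
  of extending $S$ to a network $S\sqcup\set{v}$. Give all other new
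  pairs the label $\circ$. A set of pairwise adjacent vertices lies in
  $M_k$ or in one of the sets $S\sqcup\set{v}$, so $M_{k+1}$ is a
  network. The union $M=\bigcup_k M_k$ is a countable network
  satisfying (a) and (b).

  By (b), an isomorphism between finite subnetworks of $M$ can be
  extended so as to include any given vertex in its domain or in its
  range. Going back and forth, it extends to an automorphism. This
  proves (c).
\end{proof}

We record how a vertex $x\in M$ sits relative to $G$ by
\[
  \tau(x)=
  \begin{cases}
    *&\text{if }x\in G,\\
    \set{\lambda(x,g)\mid g\in G}&\text{otherwise.}
  \end{cases}
\]
The map $\tau$ takes finitely many values, which we regard as labels
outside $\Lambda$.

\begin{lemma}
  \label{lem:translate}
  Let $x,x',z\in M$ with $\tau(x)=\tau(x')$. Then there is $z'\in M$
  with $\tau(z')=\tau(z)$ and $\lambda(x',z')=\lambda(x,z)$.
\end{lemma}
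\begin{proof}
  If $z=x$, take $z'=x'$. If $x,z\in G$, take $z'=x'x^{-1}z$. If
  $x\notin G$ and $z\in G$, then $\lambda(x,z)\in\tau(x)=\tau(x')$,
  which gives a suitable $z'\in G$.

  There remains the case $z\notin G\cup\set{x}$. Let $S$ be the finite
  set of neighbours of $z$ in $G$. If $x\in G$, put $g=x'x^{-1}$. If
  $x\notin G$, choose $g\in G$ so that $gS$ contains no neighbour of
  $x'$; this is possible by (a), since $x'\notin G$ and $G$ is
  infinite. Extend $gS\cup\set{x'}$ by a vertex $v$ with
  \[
    \lambda(gs,v)=\lambda(s,z)\quad(s\in S),\qquad
    \lambda(x',v)=\lambda(x,z),
  \]
  and likewise for the reversed pairs. The result is a network.
  Indeed, if $x\in G$ it is a copy of $S\cup\set{x,z}$. If $x\notin G$
  it consists of copies of $S\cup\set{z}$ and of $\set{x,z}$, glued at
  $v$, with no further adjacencies.

  Let $z'\in M\setminus G$ be the vertex that (b) provides for this
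  extension. Then $\lambda(x',z')=\lambda(x,z)$. Also
  $\lambda(z',gh)=\lambda(z,h)$ for every $h\in G$, both sides being
  $\circ$ when $h\notin S$. Hence $\tau(z')=\tau(z)$.
\end{proof}

\begin{proposition}
  \label{prop:complete}
  If $w\neq1$ in $G$, then $w$ has a certificate whose frame has a
  cover.
\end{proposition}
\begin{proof}
  Let $X$ and $Z$ be copies of $M$, and let $Y=M\sqcup\Aut(M)$. For
  $x,y,z\in M$ and $\gamma\in\Aut(M)$ put
  \begin{gather*}
    [x,y]=\lambda(x,y),\qquad[y,z]=\lambda(y,z),\qquad
    [x,z]=\lambda(x,z),\\
    [x,\gamma]=\tau(\gamma x),\qquad[\gamma,z]=\tau(\gamma z).
  \end{gather*}
  Let $F$ be the finite set of types of triangles. It is connected,
  since we can pass from any triangle to any other by changing one
  vertex at a time. It is full, since it contains $(1,1,1)$,
  $(\bar w,1,\bar w)$, and $(1,\bar w,\bar w)$. So $F$ is a frame.

  We check (E). Let $\delta\in\Aut(M)$ act on the three copies of $M$
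  in the natural way, and on the rest of $Y$ by
  $\gamma\mapsto\gamma\delta^{-1}$. This action preserves all labels.
  By Lemma~\ref{lem:network}(c), it is transitive on the edges that
  join two given parts and carry a given label from $\Lambda$. So (E)
  holds for such sides.

  For the other sides, let $t$ be the type of a triangle $x\gamma z$,
  and suppose that $[x',\gamma']=[x,\gamma]$.
  Lemma~\ref{lem:translate}, applied to $\gamma x$, $\gamma'x'$, and
  $\gamma z$, gives a vertex, which we write as $\gamma'z'$, such that
  \[
    \tau(\gamma'z')=\tau(\gamma z),\qquad
    \lambda(\gamma'x',\gamma'z')=\lambda(\gamma x,\gamma z).
  \]
  Then $x'\gamma'z'$ has type $t$. A side joining $\gamma'$ to $Z$ is
  treated symmetrically, since $\lambda(z,x)$ determines
  $\lambda(x,z)$. Thus $F$ has a cover.

  It remains to check (C1)--(C4). Condition (C1) is immediate. The
  triples required by (C2) are obtained with $x=1$, $z=\bar u$, and
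  middle vertex $\bar u$ or $\mathrm{id}_M$. The triple $(*,*,\circ)$
  does not occur, because any two elements of $G$ are adjacent. The
  triples in (C3) and (C4) have first or second entry in $\Lambda$, so
  they come from triangles with $x,y,z\in M$. Condition (C3) then
  holds because the label $1$ means equality. In (C4) the vertices
  $x,y,z$ are pairwise adjacent, so we may assume that they lie in
  $G$. There $x^{-1}y=\bar u$, whence $y^{-1}z=\bar v$ if and only if
  $x^{-1}z=\overline{uv}$. As $\bar v$ and $\overline{uv}$ belong to
  $P$, this is (C4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
  By Propositions~\ref{prop:sound} and~\ref{prop:complete}, a word $w$
  differs from $1$ in $G$ if and only if it has a certificate whose
  frame has a cover. A certificate is a finite object, and its
  defining conditions are decidable. If the frames having a cover
  could be recursively enumerated, then so could the words different
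  from $1$ in $G$. This contradicts the choice of $G$.
\end{proof}

\end{document}
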